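# A short proof of Homburg's theorem on piecewise smooth interval maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $f$ be a multimodal interval map with $\ln|Df|$ Lipschitz continuous that is not infinitely renormalizable. Homburg proved that the multipliers of the periodic orbits of $f$ tend to infinity with the period. He also proved that, if all periodic orbits are hyperbolic, $f$ is uniformly expanding away from finitely many periodic attractors. We give a short, self-contained proof. It follows an orbit from one record value to the next, and shows that the derivative gains a factor $3/2$ whenever the waiting time is long. The orbits of the turning points play no role.

## 1 Introduction

A smooth interval map contracts strongly near its critical points, and Mañé's theorem [Man,1985] provides expansion only along orbits that keep away from them. This source of contraction disappears when the graph has corners in place of critical points. Homburg [Hom,2000] showed that, for a natural class of such maps, the only remaining obstructions to hyperbolicity are neutral periodic orbits and infinite renormalizability. Our aim is an elementary proof of his theorem.

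Let $I=[0,1]$. A turning point of a map of $I$ is an interior local extremum. The class $\mathfrak E$ consists of the continuous maps $f:I\to I$ that have finitely many turning points, are strictly monotone and $C^1$ between them, and for which $\ln|Df|$ extends to a Lipschitz function on $I$. Thus $|Df^n|=\prod_{i<n}|Df|\circ f^i$ is a positive continuous function on all of $I$. A periodic point $p$ of minimal period $n$ is *hyperbolic* if its multiplier $|Df^n(p)|$ differs from $1$. It is then attracting or repelling according as the multiplier is smaller or larger than $1$.

An interval $J$ is *periodic* of period $k$ if $J,\dots,f^{k-1}(J)$ are pairwise disjoint and $f^k(J)\subset J$. The map $f$ is *infinitely renormalizable* if it has periodic intervals of arbitrarily large period with a turning point in their interior. By taking intersections, such intervals can be chosen nested around a single turning point. Otherwise $f$ is *at most finitely often renormalizable*.

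**Theorem 1.1 (Homburg)** *Suppose that $f\in\mathfrak E$ is at most finitely often renormalizable. Then there is a sequence $K_n\to\infty$ such that every periodic point $p$ of minimal period $n$ satisfies*
$$|Df^n(p)|\ge K_n. \tag{1}$$

*Suppose in addition that every periodic orbit is hyperbolic. Then $f$ has finitely many periodic attractors, and there are $C>0$ and $\lambda>1$ such that*
$$|Df^n(x)|\ge C\lambda^n$$
*whenever $f^n(x)$ lies outside their immediate basins. In particular, if all periodic orbits are repelling, then $|Df^N|>1$ on $I$ for some $N$.*

This is Theorem 1.1 of [Hom,2000]; we use the numbering of the arXiv version. We do not treat Homburg's two variants with less smoothness and extra dynamical hypotheses, nor the related conjecture on piecewise affine maps in [GalMarTre,1994]. Infinitely renormalizable maps are studied in [MarTre,1994] and [AlsLopSno,1998].

Homburg's proof is the only earlier one we know. It starts from the absence of wandering intervals [MarMelStr,1992], establishes a version of Mañé's theorem, and then distinguishes cases according to the $\omega$-limit sets of the turning points. For a minimal Cantor limit set it shows that the set has measure zero, adapting work of Blokh and Lyubich [BloLyu,1990], Martens [Mar,1994] and Vargas [Var,1996]. None of these steps is needed below. From outside we use only elementary real analysis, including weak compactness in $L^2$ and Lebesgue's differentiation theorem.

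Two changes account for the difference. First, we replace closest returns to a turning point by *records*, the successive maxima of an orbit. The step from one record to the next takes place on an interval $B$ that is either periodic or is stretched over itself and folded back. In the second case the mean slope on $B$ is at least $2$, whatever the number of turning points. Second, to pass from the mean slope to the slope at a point, we estimate the total length of the finitely many disjoint iterates of $B$, in place of the measure of a limit set. The map is essentially injective on their union, and this is incompatible with folding unless the union is small.

Several ideas come from [Hom,2000]:

- closing up returns to periodic orbits and multiplying the resulting derivatives (Lemma 3.3 there);
- excluding nearly affine returns of small slope by renormalization (Lemma 5.2);
- playing injectivity against folding at a density point (Proposition 6.5, for solenoids);
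- the choice of base point on a periodic orbit and the final compactness argument (Lemmas 4.2 and 2.6).

Our entry intervals are a one-sided form of the first entry domains of nice intervals in [Mar,1994]. The induction in lemma 2.3 is due to Schwartz [Sch,1963], and the fundamental domain estimate in lemma 4.2 is standard; see [MelStr,1993].

Section 2 contains distortion estimates and introduces entry intervals. Section 3 proves the expansion between records. In section 4 we deduce that an orbit with bounded derivatives converges to a periodic orbit, and in section 5 we derive theorem 1.1. The length estimate is proved in section 6, which depends only on section 2.

## 2 Prerequisites

Fix $f\in\mathfrak E$. Let $\ell$ be its number of turning points and $K$ a Lipschitz constant for $\ln|Df|$. We write $|A|$ for Lebesgue measure and $\mathcal O(x)$ for the forward orbit of $x$. Intervals have positive length, and topological notions are relative to $I$.

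A point $x$ is *asymptotically periodic* if, for some $s\ge1$, the sequence $f^{sj}(x)$ converges as $j\to\infty$. If an iterate of $f$ maps an interval monotonically into itself, all points of that interval are asymptotically periodic.

For any interval $J$ and $x,y\in\overline J$, the chain rule gives
$$\frac{|Df^n(x)|}{|Df^n(y)|}\le \exp\Big(K\sum_{i<n}|f^i(J)|\Big). \tag{2}$$
This does not require $f^n$ to be monotone on $J$. The supremum of the left hand side is the *distortion* of $f^n$ on $J$. We also use that $\int_J|Df^n|$ is the length of $f^n(J)$ counted with multiplicity.

**Lemma 2.1** *There is a constant $D\ge1$ with the following property. If $J,\dots,f^{n-1}(J)$ are pairwise disjoint intervals, then $f^n$ has distortion at most $D$ on $J$, and*
$$D^{-1}|Df^n(x)|\le\frac{|f^n(J)|}{|J|}\le D\,|Df^n(x)|\qquad\text{for } x\in\overline J. \tag{3}$$

PROOF. By (2) the distortion is at most $e^K$. If $f^i(J)$ contains $\ell_i$ turning points, then $f$ is at most $2^{\ell_i}$-to-one on it. Since $\sum_{i<n}\ell_i\le\ell$, the map $f^n$ is at most $2^\ell$-to-one on $J$. Hence $|f^n(J)|\le\int_J|Df^n|\le2^\ell|f^n(J)|$, and we can take $D=2^\ell e^K$. ∎

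Let $a$ be the largest point of a periodic orbit and let $t\ge1$. A component of the open set
$$W_t(a)=\{x\in I:\ f^i(x)<a\text{ for }0<i<t,\ \ f^t(x)>a\}$$
is called an *entry interval* with *threshold* $a$ and *time* $t$.

**Lemma 2.2** *Let $L$ be an entry interval with threshold $a$ and time $t$.*

1. *The intervals $f^i(L)$, $0\le i<t$, are pairwise disjoint, and $f^i(L)$ lies in an entry interval with threshold $a$ and time $t-i$.*
2. *At least one endpoint of $L$, and every endpoint other than $0$ and $1$, lies outside $L$. An endpoint outside $L$ is mapped to $a$ by $f^t$.*

PROOF. The sets $W_1(a),W_2(a),\dots$ are pairwise disjoint and $f^i(L)\subset W_{t-i}(a)$. This gives the first item.

The interval $L$ is open and does not contain $a$, which gives the first sentence of the second item. At an endpoint $e\notin L$, one of the inequalities defining $W_t(a)$ becomes an equality. So $f^t(e)\in\mathcal O(a)$, and therefore $f^t(e)\le a$. By continuity $f^t(e)\ge a$. ∎

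Let $\mathfrak L_N$ be the family of entry intervals whose time is at least $N$ and whose threshold has minimal period at least $N$.

**Lemma 2.3** *For each $\eta>0$ there is $N$ such that all intervals in $\mathfrak L_N$ are shorter than $\eta$.*

PROOF. Suppose that $L_m\in\mathfrak L_m$ and $|L_m|\ge\eta$ for all $m$. Let $t_m$ be the time of $L_m$, and let $e_m$ be an endpoint that $f^{t_m}$ maps to the threshold. By (3) and disjointness,
$$\sum_{n<t_m}|Df^n(e_m)|\le\frac D\eta\sum_{n<t_m}|f^n(L_m)|\le \frac D\eta .$$
Pass to a subsequence with $e_m\to e$. Then $\sum_{n\ge0}|Df^n(e)|\le D/\eta$.

Choose an open interval $V\ni e$ with $\exp(2K|V|D/\eta)\le2$. We claim that
$$|f^n(V)|\le2|V|\,|Df^n(e)|\qquad\text{for all } n\ge 0 .$$
Indeed, if this holds for all indices below $n$, then $\sum_{i<n}|f^i(V)|\le2|V|D/\eta$, and (2) gives it for $n$.

Consequently $|f^n(V)|\to0$. But the periods of the thresholds tend to infinity, so $V$ contains two points $e_m$ that land on different periodic orbits. This is a contradiction. ∎

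## 3 Expansion between records

We say that $y$ has *record time* $k$ if
$$f^i(y)<y\quad\text{for }0<i<k,\qquad f^k(y)>y .$$
The proof of the next theorem is the only place where the hypothesis on renormalization is used directly. It relies on lemma 3.2 below and on theorem 6.1.

**Theorem 3.1** *Let $f\in\mathfrak E$ be at most finitely often renormalizable. There is $k_0$ such that $|Df^k(y)|\ge3/2$ whenever $y$ is not asymptotically periodic and has record time $k\ge k_0$.*

PROOF. Let $y$ be a point that is not asymptotically periodic and has a large record time $k$. Let $B\ni y$ be the entry interval given by lemma 3.2, with threshold and left endpoint $a$.

Suppose that $f^k(B)\subset B$. Then $f^k$ is not monotone on $B$, since $y$ is not asymptotically periodic. So some $f^i(B)$, $0\le i<k$, has a turning point in its interior. By lemma 2.2 this is a periodic interval of period $k$, which is impossible for large $k$.

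Thus $f^k(B)$ is contained in $(a,1]$ but not in $B$. It follows that $B=(a,b)$ for some $b$, and that $f^k$ takes a value at least $b$ on $B$. By lemma 2.2, $f^k(a)=f^k(b)=a$. Therefore $\int_B|Df^k|\ge2|B|$, and (2) yields
$$|Df^k(y)|\ge2\exp\Big(-K\sum_{i<k}|f^i(B)|\Big). \tag{4}$$

If the theorem fails, there are such points $y_m$, with record times $k_m\ge2m$, for which $|Df^{k_m}(y_m)|<3/2$. The corresponding intervals $B_m$ belong to $\mathfrak L_m$, so $|B_m|\to0$ by lemma 2.3. By (3),
$$|f^{k_m}(B_m)|\le\tfrac32D|B_m|\to0 .$$
Theorem 6.1 now shows that $\sum_{i<k_m}|f^i(B_m)|\to0$. For large $m$ this contradicts (4). ∎

**Lemma 3.2** *A point $y$ with record time $k\ge2$ lies in an entry interval $B$ of time $k$ whose threshold $a$ is its left endpoint. The minimal period of $a$ is at least $k/2$.*

PROOF. Since $f(y)<y$, there is a fixed point in $[0,y)$. Let $a$ be the largest point of $[0,y]$ that is fixed by one of $f,\dots,f^k$. Then $a<y$, and none of the functions $f^i-\mathrm{id}$, $1\le i\le k$, vanishes on $(a,y]$. Hence
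$$f^i(u)<u<f^k(u)\qquad\text{for }u\in(a,y],\ 0<i<k. \tag{5}$$
By continuity $f^i(a)\le a$ for $0<i<k$. As $a$ has period at most $k$, it is the largest point of its orbit.

Let $u\in(a,y]$ and $0<i<k$. If $f^i(u)\ge a$, then $f^i(u)\in[a,y]$, where $f^{k-i}\le\mathrm{id}$. This would give $f^k(u)\le f^i(u)<u$, contrary to (5). So $f^i(u)<a$, and $(a,y]\subset W_k(a)$. Let $B$ be the component of $W_k(a)$ containing $(a,y]$. Its left endpoint is $a$, because $a\notin W_k(a)$.

Finally, each of the $k$ disjoint intervals $f^i(B)$, $0\le i<k$, has a point of $\mathcal O(a)$ in its closure. A point lies in at most two of these closures, so $\mathcal O(a)$ has at least $k/2$ points. ∎

## 4 Orbits with bounded derivative

We now multiply the gains provided by theorem 3.1 along an orbit. An extremal choice supplies an orbit with infinitely many records. The compactness needed for this choice comes from lemma 4.2, which follows the proof.

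**Theorem 4.1** *Let $f\in\mathfrak E$ be at most finitely often renormalizable. If $\sup_n|Df^n(x)|<\infty$, then $x$ is asymptotically periodic.*

PROOF. Let $X$ be the set of points $x$ that are not asymptotically periodic and satisfy $|Df^j(x)|\le2$ for all $j\ge0$. By lemma 4.2 with $C=2$, a limit of points of $X$ is not asymptotically periodic. So $X$ is compact.

Any counterexample $x$ to the theorem visits $X$ infinitely often. Indeed, given $N$, choose $n\ge N$ with $|Df^n(x)|\ge\frac12\sup_{j\ge N}|Df^j(x)|$. Then $f^n(x)\in X$. It therefore suffices to show that $X$ is empty.

Suppose it is not. The function $x\mapsto\sup\mathcal O(x)$ is lower semicontinuous, so it attains its minimum $z$ over $X$ at some point $x\in X$. The orbit of $x$ returns to $X$ infinitely often, and each of the corresponding tails has supremum at least $z$. Hence
$$\limsup_{j\to\infty}f^j(x)=\sup_{j\ge0}f^j(x)=z .$$
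The points $f^j(x)$ are distinct, so there is $n_0$ with $f^j(x)<z$ for all $j\ge n_0$. Let $n_{m+1}$ be the least $j>n_m$ with $f^j(x)>f^{n_m}(x)$. The points $y_m=f^{n_m}(x)$ increase to $z$, and $y_m$ has record time $k_m=n_{m+1}-n_m$.

Suppose that $k_m=k$ for infinitely many $m$. Then $f^k(z)=z$. For a large such $m$, the map $f^k$ is monotone on $[y_m,z]$ and sends it onto $[y_{m+1},z]$. This makes $x$ asymptotically periodic, which it is not.

So $k_m\to\infty$. By theorem 3.1,
$$|Df^{n_{m+1}}(x)|\ge\tfrac32|Df^{n_m}(x)|$$
for all large $m$, contradicting $x\in X$. ∎

The next lemma says that an orbit starting close to an asymptotically periodic one is either captured or acquires a large derivative on its way out. It allows neutral periodic orbits.

**Lemma 4.2** *Let $f\in\mathfrak E$ and let $y$ be asymptotically periodic. There is an integer $r\ge1$ such that, for each $C>0$, every point $u$ sufficiently close to $y$ has one of the following properties.*

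*(a) The sequence $f^{rj}(u)$ converges as $j\to\infty$.*

*(b) $|Df^j(u)|>C$ for some $j\le r\cdot\#\mathcal O(u)$.*

PROOF. Let $p=\lim_j f^{sj}(y)$. The map $f^s$ fixes $p$ and is strictly monotone on small one-sided neighborhoods of $p$, so it acts on the set of sides of $p$. This set has at most two elements. Hence $g=f^{2s}$ sends each side to a side that $g$ preserves.

On each preserved side choose a closed interval $S$, with endpoint $p$, on which $g$ is increasing. After shrinking $S$ if necessary, either $g(S)\subset S$, or $g$ moves every point of $S\setminus\{p\}$ away from $p$. Call $S$ *trapping* in the first case and *escaping* in the second. All $g$-orbits in a trapping interval converge. Every point near $p$ is mapped by $g$ into one of the chosen intervals.

If the $g$-orbit of $y$ enters the interior of a trapping interval, then (a) holds near $y$ with $r=2s$. Otherwise $g^N(y)=p$ for some $N$, since an orbit cannot approach $p$ through an escaping interval. Put $r=2s(N+1)$ and $v=f^r(u)$. For $u$ near $y$, the point $v$ lies in one of the intervals $S$, and $v\to p$ as $u\to y$. If $v=p$ or $S$ is trapping, then (a) holds.

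In the remaining case assume, by symmetry, that $S=[p,q]$ is escaping and $v>p$. The $g$-orbit of $v$ increases until it leaves $S$. Let $m\ge0$ be minimal with $g^{m+1}(v)>q$, and put $J=[v,g(v))$. The intervals
$$g^i(J)=[g^i(v),g^{i+1}(v)),\qquad 0\le i\le m,$$
are pairwise disjoint, and
$$|g^m(J)|\ge\delta:=\min\{g(x)-x:\ x\in S,\ g(x)\ge q\}>0 .$$
Lemma 2.1, applied to $g\in\mathfrak E$, gives a constant $D'$ with
$$|Dg^m(v)|\ge\frac{\delta}{D'\,(g(v)-v)} .$$
The right hand side tends to infinity as $u\to y$, while $|Df^r(u)|$ is bounded away from zero. So for $u$ close enough to $y$ we have $|Df^j(u)|>C$ with $j=r+2sm$. Since $v,\dots,g^m(v)$ are distinct points of $\mathcal O(u)$, we have $j\le r(m+1)\le r\cdot\#\mathcal O(u)$. ∎

## 5 Proof of the main theorem

PROOF OF THEOREM 1.1. *The multipliers tend to infinity.* To prove (1), it suffices to show that for each $\Lambda\ge1$ the periodic orbits with multiplier at most $\Lambda$ have bounded minimal periods.

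Let $p$ have minimal period $n$ and multiplier $\rho\le\Lambda$. The sequence $i\mapsto\rho^{-i/n}|Df^i(p)|$ is periodic. If it is maximal at $i$, then $q=f^i(p)$ satisfies
$$|Df^j(q)|\le\rho^{j/n}\le\Lambda^{j/n}\qquad\text{for all }j\ge0. \tag{6}$$
Suppose there are such points $q_m$ with minimal periods $n_m\to\infty$. We may assume that $q_m\to y$. By (6), $|Df^j(y)|\le1$ for all $j$, so $y$ is asymptotically periodic by theorem 4.1.

Apply lemma 4.2 to $y$, with $C=\Lambda^r$ and $u=q_m$ for large $m$. Property (a) fails because $n_m>r$, and property (b) fails by (6). This contradiction proves (1).

*There are finitely many attractors.* Assume from now on that all periodic orbits are hyperbolic. At a fixed point $p$ of $f^n$,
$$\lim_{x\to p}\frac{|f^n(x)-p|}{|x-p|}=|Df^n(p)|\ne1 . \tag{7}$$
Thus the fixed points of $f^n$ are isolated, and hence finite in number. By (1) the attracting orbits have bounded periods, so there are finitely many of them.

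*The expansion is uniform.* Let $B_0$ be the union of the immediate basins of the attractors. This set is open and forward invariant. We claim that for each $x\in I$ there is $j\ge1$ with
$$f^j(x)\in B_0\qquad\text{or}\qquad|Df^j(x)|>2. \tag{8}$$
If the second alternative never holds, then $x$ converges to a periodic orbit by theorem 4.1. By (7), it can converge to a repelling orbit only by landing on it, and then its derivatives are unbounded. So the limit orbit is attracting and the first alternative holds.

Both conditions in (8) are open. By compactness of $I$, we can always take $j\le M$ for some fixed $M$.

Now let $f^n(x)\notin B_0$. Then no earlier iterate of $x$ lies in $B_0$. By (8), the first $n$ steps of the orbit split into blocks of length at most $M$, each with derivative greater than $2$, and a remainder of length less than $M$. With $\mu=\min(1,\min_I|Df|)$ we obtain
$$|Df^n(x)|\ge\mu^M\,2^{\,n/M-1}.$$
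This is the required estimate. If all periodic orbits are repelling, then $B_0$ is empty, and $|Df^N|>1$ on $I$ for all large $N$. ∎

## 6 Lebesgue measure of towers

Let $B$ be an entry interval of time $k$. We call the disjoint intervals $B,\dots,f^{k-1}(B)$ the *levels* of $B$, and their union its *tower*. It remains to prove the following estimate, which holds for every map in $\mathfrak E$.

**Theorem 6.1** *Let $B_m\in\mathfrak L_m$ have time $k_m$, and suppose that $|f^{k_m}(B_m)|\to0$. Then the measure of the tower $E_m$ of $B_m$ tends to zero.*

PROOF. Suppose not. After passing to a subsequence, the indicator functions of the sets $E_m$ converge weakly in $L^2(I)$ to a function $h$ with $0\le h\le1$ and
$$H:=\operatorname{ess\,sup}h>0 .$$

*The levels are uniformly short.* Fix $N$ and let $m\ge N$. By lemma 2.2, each level $f^i(B_m)$ with $k_m-i\ge N$ lies in a member of $\mathfrak L_N$. There are fewer than $N$ other levels. Their lengths tend to zero as $m\to\infty$, by (3), the hypothesis $|f^{k_m}(B_m)|\to0$, and the positive lower bound on $|Df|$.

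This has two consequences. First, by lemma 2.3 the maximal length of a level of $B_m$ tends to zero. Removing a bounded number of levels from each $E_m$ therefore does not change the weak limit. Second, for every $N$, the function $h$ vanishes almost everywhere outside the union of the intervals in $\mathfrak L_N$. By lemma 2.3 again,
$$\text{almost every } y \text{ with } h(y)>0 \text{ lies in arbitrarily short entry intervals.} \tag{9}$$

*Iterates are almost injective on the towers.* Fix $t\ge1$. Remove from $E_m$ the last $t$ levels, and also each level $f^i(B_m)$ for which one of $f^i(B_m),\dots,f^{i+t-1}(B_m)$ contains a turning point. A turning point lies in at most one level, so at most $t(\ell+1)$ levels are removed. The remaining set $E_m'$ is mapped injectively into $E_m$ by $f^t$. For any interval $L$, therefore,
$$\int_{L\cap E_m'}|Df^t|=|f^t(L\cap E_m')|\le|f^t(L)\cap E_m| .$$
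Letting $m\to\infty$ gives
$$\int_L|Df^t|\,h\le\int_{f^t(L)}h\le H\,|f^t(L)| . \tag{10}$$

*Entry intervals are folded.* Let $L$ be an entry interval of time $t$ with both endpoints in $(0,1)$. By lemma 2.2 these endpoints have the same image under $f^t$, so $\int_L|Df^t|\ge2|f^t(L)|$. Together with (10), this gives
$$\int_L|Df^t|\,(H-h)\ge\frac H2\int_L|Df^t| .$$
Since $H-h\ge0$ almost everywhere and $f^t$ has distortion at most $D$ on $L$, we conclude that
$$\frac1{|L|}\int_L(H-h)\ge\frac H{2D} .$$

By (9) and Lebesgue's differentiation theorem, $h(y)\le H-H/(2D)$ for almost every $y$ with $h(y)>0$. This contradicts the definition of $H$. ∎
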